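\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\RR}{\mathfrak{R}}
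\newcommand{\tX}{\widetilde{X}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hH}{\widehat{\mathbb{H}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\title[Analytic lattice cohomology of arbitrary singularities]
{The analytic lattice cohomology of singularities without the vanishing assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Agoston and N\'emethi attached a graded root and graded $\Z[U]$--modules $\bH^q_{an}$ to a good
resolution of an isolated singularity of dimension $n\geq 2$. They proved that these do not depend on the
resolution if $h^{n-1}(\cO_E)=0$. We keep their weight function and drop the assumption.

For every irreducible germ, isolated or not, the graded root, $\bH^0_{an}$ and $\bH^1_{an}$ are
independent of the resolution. The whole lattice homotopy type is the same for all resolutions on which the
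exceptional divisors of positive geometric genus are disjoint. For the other resolutions we give a range
of degrees in which they compute this invariant, and we show that the range is optimal. In particular,
in every dimension $\bH^2_{an}$ can depend on the resolution.

The invariant maps canonically to the lattice cohomology of N\'emethi and Schefler. The map is an isomorphism
exactly when no exceptional divisor has positive geometric genus. Otherwise the Euler characteristic
can be negative, and it can exceed $h^{n-1}(\cO_{\tX})$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
Many invariants of a singular germ are read from a resolution, and one has to separate what belongs to the
germ from what belongs to the resolution. For the analytic lattice cohomology this was done by \'Agoston and
N\'emethi \cite{AN2}, under a vanishing assumption on the exceptional divisor. The assumption excludes
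quite ordinary germs, for instance the cone over any smooth hypersurface of degree $\geq n+1$ in $\bP^n$.
This leads to the question answered in this note:

\smallskip
{\em is the analytic lattice cohomology an invariant of every singularity, and which resolutions compute it?}
\smallskip

\begin{para}
Let $\phi:\tX\to X$ be a good resolution of an $n$--dimensional germ $(X,o)$, $n\geq2$, and write
$E=\phi^{-1}(o)=\cup_{v\in\cV}E_v$. An effective divisor $l$ supported on $E$ receives the weight
\begin{equation}\label{eq:wintro}
w(l)=\dim\frac{H^0(\cO_{\tX})}{H^0(\cO_{\tX}(-l))}-h^{n-1}(\cO_l).
\end{equation}
Let $S_k(\phi)\subset\R^{\cV}_{\geq0}$ be the union of the lattice cubes all of whose vertices have weight $\leq k$.
The tower $\{S_k(\phi)\}_k$ defines the modules $\bH^q_{an}(\phi)=\oplus_kH^q(S_k(\phi),\Z)$ and the graded
root $\RR_{an}(\phi)$. The construction is modelled on N\'emethi's topological lattice cohomology \cite{Nlattice}.

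The main theorem of \cite{AN2} concerns isolated singularities with $h^{n-1}(\cO_E)=0$. For these, the
homotopy type of the tower is independent of $\phi$, and the Euler characteristic of $\bH^*_{an}$
is $h^{n-1}(\cO_{\tX})$. For $n=2$ the independence is also known whenever the resolution graph is a tree
\cite[Theorem 4.3.2]{AN1}.
\end{para}

\begin{para}
The closest later work is that of N\'emethi and Schefler \cite{NS}. They change the weight function by doubling
all the valuations. In this way they obtain, with no vanishing assumption, a resolution independent
categorification of $h^{n-1}(\cO_{\tX})$. We denote its cohomological version by $\hH^*(X,o)$.
It depends only on the module $H^0(\tX\setminus E,\Omega^n_{\tX})/H^0(\tX,\Omega^n_{\tX})$.

The doubling is harmless if every $E_v$ has geometric genus zero, so in that case the independence of
$\bH^*_{an}(\phi)$ follows from \cite{NS}. In all other cases the two constructions differ
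(Theorem \ref{th:C}), and $\bH^*_{an}$ is not determined by the above module (Remark \ref{rem:module}).
These remaining cases are our subject.
\end{para}

\subsection{The main results}
Set $\cP=\{v\,:\,h^{n-1}(\cO_{E_v})>0\}$. The divisors in $\cP$ appear on every good resolution.
For $J\subset\cV$ write $E_J=\sum_{v\in J}E_v$, and define the {\em girth} of $\phi$ by
\begin{equation}\label{eq:girth}
\kappa(\phi)=\min\Big\{\,|J|\ :\ J\subset\cP,\ \ h^{n-1}(\cO_{E_J})>\sum_{v\in J}h^{n-1}(\cO_{E_v})\Big\},
\end{equation}
where $\min\emptyset=\infty$. Clearly $\kappa(\phi)\geq2$. For $n=2$ it is the length of the shortest cycle of
non-rational curves in the resolution graph.

\begin{theorem}\label{th:A}
Let $(X,o)$ be an irreducible germ of dimension $n\geq2$, not necessarily an isolated singularity.

(a) $\RR_{an}(\phi)$, $\bH^0_{an}(\phi)$ and $\bH^1_{an}(\phi)$ are independent of the good resolution $\phi$.

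(b) The homotopy type of the tower $\{S_k(\phi)\}_k$ is the same for all good resolutions with
$\kappa(\phi)\geq|\cP|$. This inequality holds if the divisors $\{E_v\}_{v\in\cP}$ are pairwise disjoint,
which can always be achieved by blowing up. We denote the resulting cohomology by $\bH^*_{an}(X,o)$.

(c) For every good resolution there is a canonical morphism of graded $\Z[U]$--modules
$\bH^q_{an}(\phi)\to\bH^q_{an}(X,o)$. It is bijective for $q<\kappa(\phi)$ and injective for $q=\kappa(\phi)$.

(d) If $|\cP|\leq2$, or if $h^{n-1}(\cO_E)=\sum_vh^{n-1}(\cO_{E_v})$, then (b) applies to all good resolutions.
\end{theorem}

The assumption of \cite{AN2} implies $\cP=\emptyset$, and for $n=2$ the second condition in (d) says that the graph is a
tree. Hence (d) contains the independence theorems of \cite{AN1,AN2}.

One might hope that all good resolutions always give the same cohomology. This is false, and none of the
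numerical bounds in Theorem \ref{th:A} can be improved.

\begin{theorem}\label{th:B}
(a) For every $n\geq2$ there is an isolated hypersurface singularity of dimension $n$ with $|\cP|=3$ for which
$\bH^2_{an}(\phi)$ depends on $\phi$.

(b) For every $q\geq2$ there is a normal surface singularity with $|\cP|=q+1$, and a good resolution $\phi$ of it with
$\kappa(\phi)=q$, such that $\bH^q_{an}(\phi)\not\simeq\bH^q_{an}(X,o)$.
\end{theorem}

The third result concerns the Euler characteristic.

\begin{theorem}\label{th:C}
(a) There is a canonical morphism $\rho:\bH^*_{an}(X,o)\to\hH^*(X,o)$. It is an isomorphism if and only if
$\cP=\emptyset$, and in that case $eu(\bH^*_{an}(X,o))=h^{n-1}(\cO_{\tX})$.

(b) For all $n\geq2$ and $b,\delta\geq0$ there is an isolated hypersurface singularity of dimension $n$ with
$|\cP|=1$, $h^{n-1}(\cO_{\tX})=\binom{n+1+b+\delta}{n+1}$ and
$$eu(\bH^*_{an}(X,o))=h^{n-1}(\cO_{\tX})-[z^b]\,\frac{(2-z)^\delta}{(1-z)^2(1-z^2)^n},$$
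where $[z^b]$ denotes the coefficient of $z^b$.
\end{theorem}

In (b) the difference $eu-h^{n-1}(\cO_{\tX})$ is $-2^\delta$ for $b=0$, and $(\delta-4)2^{\delta-1}$ for $b=1$.
Thus a single divisor of positive genus already rules out any polynomial bound for $eu$ in terms of
$h^{n-1}(\cO_{\tX})$, from above or from below.

\begin{para}
Several tools come from the papers just mentioned. Comparing two lattices by a projection whose fibers are
intervals, and controlling these intervals by products of functions and forms, is the method of \cite{AN1,AN2}.
Adding valuations one at a time and using Quillen's fiber theorem is the method of \cite{NS}.
The new part of the proof of Theorem \ref{th:A} is the treatment of the directions $v\in\cP$, in which the
Combinatorial Duality Property of \cite{AN1} fails. There a cube need not lift to the larger lattice,
and we bound from below the dimension of the cubes which do not.
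\end{para}

\subsection{The structure of the paper}
Section \ref{s:prel} fixes the terminology of lattice cohomology. In section \ref{s:div} we attach weights to any
finite set of divisors over $(X,o)$. Section \ref{s:main} proves Theorems \ref{th:A} and \ref{th:C}(a).
The examples of section \ref{s:ex} prove Theorems \ref{th:B} and \ref{th:C}(b).

\section{Preliminaries. Weighted cubes and projections}\label{s:prel}

\subsection{The lattice cohomology of a system of weights}\label{ss:lc} \cite{Nlattice,AN2}

\begin{para}{\bf Weights and towers.}
Let $V$ be a non-empty finite set, let $\{E_v\}_{v\in V}$ be the basis of $\Z^V$, and write $E_I=\sum_{v\in I}E_v$.
For $l\in\Z^V_{\geq0}$ and $I\subset V$, the cube $(l,I)$ has the vertices $l+E_K$, $K\subset I$.
A {\em system of weights} is an integer valued function $w$ on these cubes which does not increase on passing to a
face, and for which each $S_k=\cup\{\square:w(\square)\leq k\}$ is a finite complex.

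One sets $\bH^q=\oplus_kH^q(S_k,\Z)$. The $k$--th summand has degree $2k$, and $U$ acts by restriction.
Reduced cohomology gives $\bH^q_{red}$. The graded root records the sets $\pi_0(S_k)$ and the maps between them.

An {\em equivalence} of towers is a family of homotopy equivalences $S'_k\to S_k$ commuting with the inclusions.
Towers connected by a chain of equivalences have the same {\em homotopy type}.
\end{para}

\begin{para}{\bf The Euler characteristic.}
Suppose that every $S_k$ deformation retracts onto its intersection with a fixed rectangle
$R(0,c)=\{0\leq x\leq c\}$. Then $eu(\bH^*):=-\min w+\sum_q(-1)^q\rank\bH^q_{red}$ is defined, and (cf. \cite{NJEMS})
\begin{equation}\label{eq:eu}
eu(\bH^*)=\sum_{(l,I)\subset R(0,c)}(-1)^{|I|+1}w(l,I).
\end{equation}
Indeed, $\chi(S_k)-1$ is the sum of $(-1)^{|I|+1}$ over the cubes of $R(0,c)$ of weight $>k$, and one sums this over
$k\geq\min w$.
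\end{para}

\subsection{Projections}

\begin{lemma}\label{lem:proj}
Let $S'\subset\R^V\times\R$ be a finite union of lattice cubes, and let $\pi$ be the projection to $\R^V$. If all
non-empty fibers of $\pi|_{S'}$ are intervals, then $S'\to\pi(S')$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
By \cite[Theorem A]{Quillen}, an order preserving map of posets is a homotopy equivalence if the preimage of
every set $\{y:y\geq x\}$ is contractible. We apply this to the posets of cubes. For a cube
$\square\subset\pi(S')$ the preimage consists of the cubes $\square'\times e\subset S'$ with
$\square'\supset\square$, where $e$ is a vertex or an edge of $\R$. The order preserving map
$\square'\times e\mapsto\square\times e$ sends each element to one of its faces. Hence it is a deformation
retraction of this preimage onto the face poset of an interval.
\end{proof}

Recall that for $r\geq 1$ a map is {\em $r$--connected} if, for all base points, it is bijective on $\pi_i$ for $i<r$ and
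surjective on $\pi_r$. Such a map induces a bijection on $H^q$ for $q<r$ and an injection on $H^r$. The inclusion of
a subcomplex which contains the $r$--skeleton is $r$--connected.

\section{Divisors over a singularity and their weight functions}\label{s:div}

\subsection{Functions and forms}

\begin{para}
Let $(X,o)$ be a reduced irreducible complex analytic germ of dimension $n\geq2$. The weights (\ref{eq:wintro})
depend only on the normalization, so we assume that $X$ is normal, with local ring $(\cO,\fm)$.

A {\em good resolution} is a proper bimeromorphic map $\phi:\tX\to X$ from a manifold such that $E=\phi^{-1}(o)$ is a
normal crossing divisor with smooth components. Sections on $\tX$ always mean germs along $E$. Any two good resolutions
are dominated by a third one. Let $\cD$ be the set of components of $E$ on all good resolutions, each identified with
its strict transforms. Let $\cV(\phi)\subset\cD$ consist of those which appear on $\phi$. For $v\in\cD$ we write
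$v(f)$ and $v(\omega)$ for the vanishing orders along $E_v$ of a function $f$ and of a meromorphic $n$--form $\omega$.
\end{para}

\begin{para}
The module $N=H^0(\tX,\Omega^n_{\tX})$ does not depend on $\phi$. Neither does the module $M$ of meromorphic
$n$--forms with poles only along $E$, since $M=\{\omega:\fm^r\omega\subset N\text{ for some }r\}$.
The vanishing $R^1\phi_*\Omega^n_{\tX}=0$ \cite{GR,Takegoshi} and Serre duality on $l$ give, as in \cite[\S4.1]{AN2},
\begin{equation}\label{eq:dual}
H^0(\tX,\Omega^n_{\tX}(l))/N\simeq H^0(l,\Omega^n_{\tX}(l)|_l)\simeq H^{n-1}(\cO_l)^*
\end{equation}
for every effective divisor $l$ supported on $E$.

The sheaf $R^{n-1}\phi_*\cO_{\tX}$ is supported at the points with $(n-1)$--dimensional fiber, and these form a discrete
set. So its stalk at $o$ has finite dimension, denoted by $h^{n-1}(\cO_{\tX})$, even if the singularity is not isolated.
By (\ref{eq:dual}) and the theorem on formal functions, $\dim M/N=h^{n-1}(\cO_{\tX})$.
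\end{para}

\subsection{The divisors of positive genus}
For $v\in\cD$ set
$$N_v=\{\omega\in M\ :\ v(\omega)\geq-1,\ \text{ and }u(\omega)\geq0\text{ for all }u\in\cD\setminus\{v\}\}.$$

\begin{lemma}\label{lem:poles}
Let $\phi$ be a good resolution. If $v\in\cV(\phi)$, then $N_v=H^0(\tX,\Omega^n_{\tX}(E_v))$, hence
$\dim N_v/N=h^{n-1}(\cO_{E_v})$. If $v\notin\cV(\phi)$, then $N_v=N$.
\end{lemma}

\begin{proof}
The only non-trivial point is that $u(\omega)\geq0$ for $\omega\in H^0(\Omega^n_{\tX}(E_v))$ and $u\notin\cV(\phi)$.
Realize $u$ on a good resolution $\phi\circ\psi$. Then $\dim\psi(E_u)\leq n-2$. Near a point of $E_v=\{x_1=0\}$ write
$\omega=(dx_1/x_1)\wedge\theta$ with a holomorphic $(n-1)$--form $\theta$. At a general point of $E_u$ the form
$\psi^*\omega$ has at most a simple pole, with residue $u(x_1)\cdot\psi^*\theta|_{E_u}$. This residue is zero,
because $\psi|_{E_u}$ has rank at most $n-2$.
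\end{proof}

Thus $\cP=\{v\in\cD:N_v\neq N\}$ is the set from the introduction, and $\cP\subset\cV(\phi)$ for every $\phi$.
For finite $J\subset\cD$ put $N_J=N+\sum_{v\in J}N_v$. Only the summand $N_v$ can contribute a pole along $v$. Therefore
\begin{equation}\label{eq:NJ}
N_J/N=\oplus_{v\in J}\,N_v/N,\qquad\text{and}\qquad u(\omega)\geq0\ \text{ for }\ \omega\in N_J,\ u\notin J.
\end{equation}

\subsection{The weights associated with a finite set of divisors}\label{ss:weights}

\begin{para}
Let $V\subset\cD$ be finite and non-empty. For $l\in\Z^V$ put
$$F_V(l)=\{f\in\cO:v(f)\geq l_v\ \ \forall v\in V\},\qquad G_V(l)=\{\omega\in M:v(\omega)\geq-l_v\ \ \forall v\in V\}.$$
For $l\geq0$ set $\hh_V(l)=\dim\cO/F_V(l)$, $\fg_V(l)=\dim G_V(l)/N$ and $w_V(l)=\hh_V(l)-\fg_V(l)$.
We omit the index $V$ when it is clear. By (\ref{eq:dual}), for $V=\cV(\phi)$ this is the weight (\ref{eq:wintro}).

Both $\hh$ and $\fg$ are non-decreasing. Moreover, $\hh$ and $-\fg$ are {\em submodular}, that is, they satisfy
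$$\Phi(l)+\Phi(l')\geq\Phi(\min\{l,l'\})+\Phi(\max\{l,l'\}).$$
For $\hh$ this follows from $F(l)\cap F(l')=F(\max\{l,l'\})$ and $F(l)+F(l')\subset F(\min\{l,l'\})$.
For $-\fg$ use the same relations for $G$, with $\min$ and $\max$ interchanged.
\end{para}

\begin{para}{\bf Two systems of weights.}
We define
$$w(l,I)=\max_{K\subset I}w(l+E_K),\qquad\hw(l,I)=\hh(l+E_I)-\fg(l).$$
Then $w\leq\hw$, so the corresponding towers satisfy $\hS_k(V)\subset S_k(V)$. We write $\hH^*(V)$ and $\bH^*(V)$
for their cohomologies. By definition $\bH^*_{an}(\phi)=\bH^*(\cV(\phi))$.

These complexes are finite. Indeed, $\fg$ is bounded, while the powers of a non-zero $f\in\fm$ show that
$\hh(l)\geq l_v/v(f)$. Next, choose $c\geq0$ with $G(c)=M$. In the range $l_v\geq c_v$ the value $\fg(l)$ does not
depend on $l_v$. Hence pushing the coordinates down to $c$, one after the other, deformation retracts $S_k(V)$ and
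$\hS_k(V)$ onto their intersections with $R(0,c)$. So (\ref{eq:eu}) applies to both.

If $V\subset V'$ and $l'\in\Z^{V'}_{\geq0}$ projects to $l$, then $F_{V'}(l')\subset F_V(l)$ and
$G_{V'}(l')\subset G_V(l)$. Therefore the projection maps $S_k(V')$ to $S_k(V)$, and $\hS_k(V')$ to $\hS_k(V)$.
\end{para}

\begin{definition}
We call $V$ {\em admissible} if $G_V(E_v)=N_v$ for every $v\in V$. In this case $G_V(0)=N$. Moreover $\cP\subset V$,
because $N_u\subset G_V(0)$ for $u\notin V$. The {\em girth} of an admissible set is
$$\kappa(V)=\min\{|J|\ :\ J\subset\cP,\ G_V(E_J)\neq N_J\}\ \geq2.$$
We call $V$ {\em stable} if it is admissible and $\kappa(V)\geq|\cP|$.
\end{definition}

\begin{lemma}\label{lem:adm}
(a) For every good resolution, $\cV(\phi)$ is admissible and its girth is $\kappa(\phi)$.

(b) If $V$ is admissible and $V'\supset V$ is finite, then $V'$ is admissible and $\kappa(V')\geq\kappa(V)$.

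(c) Every good resolution is dominated by one on which the divisors $\{E_v\}_{v\in\cP}$ are pairwise disjoint.
The girth of such a resolution is $\infty$.
\end{lemma}

\begin{proof}
(a) follows from Lemma \ref{lem:poles}, (\ref{eq:dual}) and (\ref{eq:NJ}). For (b) use the inclusions
$N_J\subset G_{V'}(E_J)\subset G_V(E_{J\cap V})$, valid for $J\subset V'$. For (c), blow up successively the
smooth intersections $E_v\cap E_{v'}$ with distinct $v,v'\in\cP$. Each step gives a good resolution and separates one
more pair. At the end $\cO_{E_J}=\oplus_{v\in J}\cO_{E_v}$ for all $J\subset\cP$.
\end{proof}

The next lemma is the Combinatorial Duality argument of \cite{AN1,AN2}, restricted to the directions in which it
remains valid.

\begin{lemma}\label{lem:cdp}
If $V$ is admissible and $I\cap\cP=\emptyset$, then $w(l,I)=\hw(l,I)$.
\end{lemma}

\begin{proof}
Let $K\subset I$ be maximal with $\fg(l+E_K)=\fg(l)$, and set $x=l+E_K$. Take $v\in I\setminus K$. By maximality there is
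$\omega\in G(x+E_v)$ with $v(\omega)=-x_v-1$. For any $f\in F(x)$ we have $f\omega\in G(E_v)=N_v=N$, hence
$v(f)\geq x_v+1$. As this holds for all $v\in I\setminus K$, we get $F(x)=F(l+E_I)$. So $w(x)=\hw(l,I)$.
\end{proof}

\section{The analytic lattice cohomology of an arbitrary singularity}\label{s:main}

\subsection{Adding one divisor}\label{ss:add}
Fix an admissible set $V$ and $u\in\cD\setminus V$. Then $V'=V\cup\{u\}$ is admissible and $u\notin\cP$. We write
the points of $\Z^{V'}$ as $(l,t)$, and mark the functions associated with $V'$ by a prime. Set
$$\tau(l)=\min\{u(f):f\in F_V(l)\},\qquad\sigma(l)=\max\big(\{0\}\cup\{-u(\omega):\omega\in G_V(l)\}\big).$$
For $t\geq0$ the definitions give
\begin{equation}\label{eq:st}
\begin{array}{ll}
\hh'(l,t)\geq\hh(l),&\text{with equality if and only if }\ t\leq\tau(l),\\[2pt]
\fg'(l,t)\leq\fg(l),&\text{with equality if and only if }\ t\geq\sigma(l).
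\end{array}
\end{equation}

\begin{lemma}\label{lem:key}
Let $x,y\in\Z^V_{\geq0}$. If $y\leq x+E_J$ for some $J\subset\cP$ with $|J|<\kappa(V)$, then $\sigma(y)\leq\tau(x)$.
\end{lemma}

\begin{proof}
For $f\in F_V(x)$ and $\omega\in G_V(y)$ we have $f\omega\in G_V(E_J)=N_J$. By (\ref{eq:NJ}), $u(f\omega)\geq0$.
So $u(f)\geq-u(\omega)$, and of course $u(f)\geq0$.
\end{proof}

\begin{proposition}\label{prop:add}
Let $\Sigma_k\subset S_k(V)$ be the image of $S_k(V')$ under the projection.

(a) $S_k(V')\to\Sigma_k$ is a homotopy equivalence.

(b) $\Sigma_k$ contains every cube $(l,I)\subset S_k(V)$ with $|I\cap\cP|\leq\kappa(V)$.
\end{proposition}

\begin{proof}
Fix a cube $\square=(l,I)\subset S_k(V)$, and put $I_1=I\cap\cP$, $I_0=I\setminus\cP$. The faces
$\square_K=(l+E_K,I_0)$, $K\subset I_1$, together contain all the vertices of $\square$. By Lemma \ref{lem:cdp} for $V'$,
the weight of $\square_K\times\{t\}$ is
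$$\theta_K(t)=\hh'(l+E_K+E_{I_0},t)-\fg'(l+E_K,t).$$
Set $\tau_K=\tau(l+E_K+E_{I_0})$ and $\sigma_K=\sigma(l+E_K)$. Lemma \ref{lem:key} gives
\begin{equation}\label{eq:KK}
\sigma_{K'}\leq\tau_K\qquad\text{whenever}\quad|K'\setminus K|<\kappa(V).
\end{equation}
In particular $\sigma_K\leq\tau_K$. By (\ref{eq:st}), $\theta_K$ is non-increasing for $t\leq\tau_K$ and
non-decreasing for $t\geq\sigma_K$. On $[\sigma_K,\tau_K]$ it equals $\hw(\square_K)$, and by Lemma \ref{lem:cdp} for $V$
this is $w(\square_K)\leq k$. Hence the integers $t\geq0$ with $\theta_K(t)\leq k$ form an interval $[a_K,b_K]$, where
$$a_K\leq\sigma_K\leq\tau_K\leq b_K.$$
A cube $\square\times[t,t+1]$ lies in $S_k(V')$ as soon as its two ends do. So the fiber of $S_k(V')$ over a
point of the relative interior of $\square$ is the real interval $\cap_K[a_K,b_K]$, possibly empty.
Now (a) follows from Lemma \ref{lem:proj}.

For (b), assume that $|I_1|\leq\kappa(V)$ and that this intersection is empty. Put $t=\min_Kb_K$. Then both
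$$\cA=\{K:b_K\leq t\}\qquad\text{and}\qquad\cB=\{K:a_K\geq t+1\}$$
are non-empty. If $K\in\cA$ and $K'\in\cB$, then $\tau_K\leq t<\sigma_{K'}$, so $|K'\setminus K|\geq\kappa(V)$ by
(\ref{eq:KK}). This is possible only if
$$|I_1|=\kappa(V)\geq2,\qquad\cA=\{\emptyset\},\qquad\cB=\{I_1\}.$$

Let $\Psi(K)=\max\{\theta_K(t),\theta_K(t+1)\}$ be the weight of $\square_K\times[t,t+1]$. Then $\Psi(K)>k$ exactly
for $K\in\cA\cup\cB$. The directions $I_0\cup\{u\}$ of this cube avoid $\cP$, so Lemma \ref{lem:cdp} gives
$$\Psi(K)=\hh'(l+E_K+E_{I_0},t+1)-\fg'(l+E_K,t).$$
Hence $\Psi$ is a submodular function of $K$. Split $I_1$ into two non-empty disjoint subsets $K_1$ and $K_2$.
Neither belongs to $\cA\cup\cB$, therefore
$$2k\geq\Psi(K_1)+\Psi(K_2)\geq\Psi(\emptyset)+\Psi(I_1)>2k.$$
This is a contradiction.
\end{proof}

\subsection{Independence of the resolution}

\begin{theorem}\label{th:main}
Let $V$ be admissible and let $V'\supset V$ be any finite subset of $\cD$. Then the projection $S_k(V')\to S_k(V)$ is
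$\kappa(V)$--connected for every $k$. If $V$ is stable, the projection is an equivalence of towers.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:adm}(b) we may assume that $V'\setminus V$ has one element. By Proposition \ref{prop:add}(b),
$\Sigma_k$ contains the $\kappa(V)$--skeleton of $S_k(V)$, and $\Sigma_k=S_k(V)$ if $V$ is stable.
Now apply Proposition \ref{prop:add}(a).
\end{proof}

\begin{definition}
The {\em analytic lattice cohomology} of $(X,o)$ is
$$\bH^*_{an}(X,o)=\varinjlim_V\ \bH^*(V),$$
where $V$ runs over the non-empty finite subsets of $\cD$, and the maps are induced by the projections.
\end{definition}

\begin{proof}[Proof of Theorem \ref{th:A}]
By Lemma \ref{lem:adm}, stable sets exist, and a finite set containing a stable set is stable. If $V_1$ and $V_2$
are stable, then by Theorem \ref{th:main} both maps in
$$S_k(V_1)\longleftarrow S_k(V_1\cup V_2)\longrightarrow S_k(V_2)$$
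are equivalences. Together with Lemma \ref{lem:adm} this proves (b). It also shows that
$\bH^*(V)\to\bH^*_{an}(X,o)$ is an isomorphism for every stable $V$.

For an arbitrary $\phi$ choose a stable $V'\supset\cV(\phi)$. The maps $S_k(V')\to S_k(\phi)$ are
$\kappa(\phi)$--connected, which gives (c). Since $\kappa(\phi)\geq2$, they are bijective on $\pi_0$, $H^0$ and $H^1$,
which gives (a).

The first case of (d) follows from $\kappa(\phi)\geq2$. The condition of the second case does not depend on $\phi$,
because $h^{n-1}(\cO_E)$ does not (see \cite[\S4.1]{AN2}). It says that $G(E)=N_{\cP}$. Then for $J\subset\cP$ an
element of $G(E_J)$ lies in $N_{\cP}$ and has no pole along $\cP\setminus J$, so it lies in $N_J$. Thus $\kappa(\phi)=\infty$.
\end{proof}

\begin{remark}
A stable set $V$ need not come from a resolution, so Theorem \ref{th:main} is also a reduction theorem.
For example, $\bH^q_{an}(X,o)=0$ for $q\geq|V|$. The B$_{an}$--sets of \cite{AN2} are defined by $G_V(E_V)=N$,
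so the non-empty ones are stable. They exist only if $h^{n-1}(\cO_E)=0$.
\end{remark}

\subsection{The Euler characteristic. Comparison with $\hH^*$}

\begin{para}
Let $V$ be admissible. The construction of \cite[\S1.4]{NS}, applied to $N\subset M$ and to the valuations in $V$,
uses the weight function $\ell\mapsto\hh(\lceil\ell/2\rceil)-\fg(\lfloor\ell/2\rfloor)$ on the first quadrant. (Its
sublevel sets retract onto their parts in this quadrant.) The value at $2l+E_I$ is $\hw(l,I)$. So, after halving all
coordinates, the tower of \cite{NS} is $\{\hS_k(V)\}_k$. The following proposition is therefore a special case of
results of \cite{NS}. We include the short proof, since we need to know that the equivalences are the projections.
\end{para}

\begin{proposition}[\cite{NS}]\label{prop:NS}
For admissible $V\subset V'$ the projection $\hS_k(V')\to\hS_k(V)$ is an equivalence of towers. The common
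cohomology $\hH^*(X,o)$ has Euler characteristic $h^{n-1}(\cO_{\tX})$.
\end{proposition}

\begin{proof}
We may assume that $V'=V\cup\{u\}$. Fix $\square=(l,I)$. For $t'\in\{t,t+1\}$ the weight of $\square\times[t,t']$ is
$\hh'(l+E_I,t')-\fg'(l,t)$. By Lemma \ref{lem:key}, $\sigma(l)\leq\tau(l+E_I)$. So by (\ref{eq:st}), along the
$t$--axis these weights first weakly decrease to $\hw(\square)$ and then weakly increase. Hence the projection is onto and
Lemma \ref{lem:proj} applies.

In the sum (\ref{eq:eu}) for $\hw$, group the terms $\hh(l+E_I)$ by the value of $l+E_I$, and the terms $\fg(l)$ by
the value of $l$. Everything cancels except $-\hh(0)+\fg(c)=\dim M/N$.
\end{proof}

The inclusions $\hS_k(V)\subset S_k(V)$ commute with the projections. Hence they define a canonical morphism
$\rho:\bH^*_{an}(X,o)\to\hH^*(X,o)$. By (\ref{eq:eu}) and Lemma \ref{lem:cdp}, for every stable $V$ and $c\gg0$,
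\begin{equation}\label{eq:defect}
eu(\bH^*_{an}(X,o))=h^{n-1}(\cO_{\tX})+\sum_{\substack{(l,I)\subset R(0,c)\\ I\cap\cP\neq\emptyset}}
(-1)^{|I|}\big(\hw(l,I)-w(l,I)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:C}(a)]
If $\cP=\emptyset$, then $w=\hw$ by Lemma \ref{lem:cdp}, and Proposition \ref{prop:NS} applies.

Conversely, let $v\in\cP$ and let $V$ be stable. For every $v'\in V$ we have $F(E_{v'})=\fm$, so $\hw(0,\{v'\})=1$.
Thus $0$ is an isolated point of $\hS_0(V)$. On the other hand, $w(E_v)=1-\dim N_v/N\leq0$. So $E_v$ is a point of
$\hS_0(V)$, and it is joined to $0$ by an edge of $S_0(V)$. Therefore $H^0(S_0(V))\to H^0(\hS_0(V))$ is not onto.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Cubes which do not lift}
Both parts of Theorem \ref{th:B} will follow from the next criterion.

\begin{lemma}\label{lem:crit}
Let $|\cP|=q+1\geq3$, and let $\cP$ and $V$ be admissible, with $\kappa(V)\geq q$. Let $Q$ be a $(q+1)$--cube of
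$\R^{\cP}_{\geq 0}$, and let $k\in\Z$. Assume that

(i) some cube $\widetilde Q\subset S_k(V)$ projects bijectively onto $Q$;

(ii) $Q$ has vertices $x,y$ with $w_{\cP}(x)=w_{\cP}(y)=k$, and there are $f\in F_{\cP}(x)$,
$\omega\in G_{\cP}(y)$ and $u\in\cD\setminus\cP$ with $u(f\omega)<0$.

\noindent Then the degree $2k$ part of $\bH^q(V)$ has smaller rank than that of $\bH^q_{an}(X,o)$.
\end{lemma}

\begin{proof}
Put $V'=V\cup\{u\}$. We claim that no cube of $S_k(V')$ projects onto $Q$. Otherwise, projecting first to the
lattice of $\cP\cup\{u\}$, we find $t$ such that both $(x,t)$ and $(y,t)$ have weight $\leq k$. Then (ii) and
(\ref{eq:st}) give $t\leq\tau(x)\leq u(f)<-u(\omega)\leq\sigma(y)\leq t$, which is absurd. In particular
$u\notin V$, by (i).

Let $\Sigma_k\subset S_k(V)$ be as in Proposition \ref{prop:add}. It contains the $q$--skeleton of $S_k(V)$. So
$H_q(\Sigma_k,\Q)\to H_q(S_k(V),\Q)$ is onto, and the class of $\partial\widetilde Q$ lies in its kernel. This class is
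non-zero in $\Sigma_k$, since the projection $\Sigma_k\to\R^{\cP}$ misses the center of $Q$ and maps
$\partial\widetilde Q$ homeomorphically onto $\partial Q$. Hence the $q$--th Betti number of $S_k(V')$ is larger than
that of $S_k(V)$. Finally, $\bH^q(V')\to\bH^q_{an}(X,o)$ is injective by Theorem \ref{th:main}, as $\kappa(V')\geq q$.
\end{proof}

\subsection{Hypersurfaces with normal crossing tangent cone}\label{ss:hyp}

\begin{para}{\bf The resolution.}
Let $A=\oplus_jA_j=\C[z_0,\ldots,z_n]$, with $A_j=0$ for $j<0$. Let $C=\cup_{i\in V}C_i\subset\bP^n$ be a normal
crossing divisor with smooth components $C_i=\{f_i=0\}$ of degrees $d_i$. Put $f_V=\prod_if_i$ and $d=\sum_id_i$.
Choose a smooth hypersurface $\{f_\infty=0\}$ of degree $d+1$ which is transversal to all strata of $C$, and set
$$(X,o)=(\{f_V+f_\infty=0\},0)\subset(\C^{n+1},0).$$
For $n=2$ this is a superisolated singularity in the sense of \cite{Luengo}.

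The blow up $Y$ of $o\in X$ is locally given by $f_V+tf_\infty=0$, and its exceptional divisor is $\{t=0\}=C$.
Where $f_\infty\neq0$, $Y$ is smooth and $C$ has normal crossings in $Y$. At the other points of $C$ it has a local
equation $x_1\cdots x_r=ty$, and the components of $C$ are $\{x_i=t=0\}$. In particular $(X,o)$ is an isolated,
hence normal, singularity.

Now blow up the components of $C$ one after the other. Blowing up $(x_1,t)$ produces two charts. The chart $x_1=tx_1'$
is smooth, with exceptional divisor $\{t=0\}$. The chart $t=x_1t'$ has the equation $x_2\cdots x_r=t'y$ and the exceptional
divisor $\{x_1t'=0\}$. No new divisor appears. By induction on $r$ we arrive at a good resolution $\phi$ whose
exceptional components $E_i$, $i\in V$, are birational to the $C_i$. Thus $\cP=\{i:d_i\geq n+1\}$.
\end{para}

\begin{para}{\bf The filtrations.}
We have ${\rm gr}_{\fm}\cO=A/(f_V)$. Let $\xi\in\cO$ have $\fm$--adic order $\ord\xi=j$ and initial form $\bar\xi$. Then
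$\xi/t^j$ restricts to $\bar\xi$ on $C$. So $\xi$ vanishes along $E_i$ to order at least $j$, with equality exactly when
$f_i\nmid\bar\xi$. Therefore $F(jE)=\fm^j$ and
\begin{equation}\label{eq:Fhyp}
\dim F(jE+E_J)/\fm^{j+1}=\dim A_{j-\sum_{i\in J}d_i}\qquad(0\leq j<d).
\end{equation}
By adjunction $M=\cO\,\omega_0$, where $\omega_0$ has a pole of order $d-n$ along every $E_i$. Hence
\begin{equation}\label{eq:Ghyp}
G(l)=F((d-n)E-l)\cdot\omega_0.
\end{equation}
In particular, for $d>n$ we get $M/N\simeq A/A_{\geq d-n}$ and $h^{n-1}(\cO_{\tX})=\binom{d}{n+1}$.
\end{para}

\begin{proof}[Proof of Theorem \ref{th:B}(a)]
Take three components of degree $e=n+1$. Then $V=\cP=\{1,2,3\}$ and $d-n=2e+1$. Let $l=eE$, $Q=(l,V)$ and
$r=\dim A_e$. By (\ref{eq:Ghyp}), $G(l+E_J)=F(eE+E_{V\setminus J})\,\omega_0$. So (\ref{eq:Fhyp}) gives
$$\begin{array}{c|cccc}
|J|&0&1&2&3\\ \hline
\hh(l+E_J)-\hh(l)&0&r-1&r&r\\
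\fg(l+E_J)-\fg(l)&0&0&1&r\\
w(l+E_J)-w(l)&0&r-1&r-1&0
\end{array}$$
Thus $Q\subset S_k(\phi)$ for $k=w(l)+r-1$, and the vertices $x=l+E_3$ and $y=l+E_1+E_2$ have weight $k$. Moreover,
$f_3\in F(x)$ and $f_3\omega_0\in G(y)$.

Let $u$ be the divisor obtained by blowing up the strict transform of a component of $C_1\cap C_2$. Then $u(f_3)=2e$ and
$u(\omega_0)=-2(2e+1)+1$, so $u(f_3^2\omega_0)=-1$. By Lemma \ref{lem:crit} with $q=2$ we get
$\bH^2_{an}(\phi)\not\simeq\bH^2_{an}(X,o)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}(b)]
Take $V=\{0,1,\ldots,\delta\}$, with $d_0=n+1+b$ and $d_i=1$ for $i\geq1$. Then $\cP=\{0\}$, the set $V$ is stable, and
$d=n+1+b+\delta$. We evaluate (\ref{eq:defect}).

\smallskip\noindent{\bf Step 1. The contribution of one cube.}
For $x\in\Z^V$ let $\alpha(x)=\dim F(x)/F(x+E_0)$. Let $I=\{0\}\cup I_0$ with $0\notin I_0$, and put
$$x=l+E_{I_0},\qquad y=(d-n)E-E_0-l.$$
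By Lemma \ref{lem:cdp} and (\ref{eq:Ghyp}), the faces $(l,I_0)$ and $(l+E_0,I_0)$ have weights $\hw(l,I)-\alpha(x)$ and
$\hw(l,I)-\alpha(y)$ respectively. Hence $\hw(l,I)-w(l,I)=\min\{\alpha(x),\alpha(y)\}$.

Write $a^+=\max\{a,0\}$ and $\mu(x)=x_0-\sum_{i\geq1}(x_i-x_0)^+$. Let $m_i=l_i-l_0$, and let $\epsilon_i$ be $1$ for
$i\in I_0$ and $0$ otherwise. Then
\begin{equation}\label{eq:mu}
\mu(x)+\mu(y)=b-\sum_{i\geq1}e_i,\qquad\text{where}\quad e_i=(m_i+\epsilon_i)^++(1-m_i)^+-1\geq0.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\min\{\alpha(x),\alpha(y)\}=\dim A_{\min\{\mu(x),\mu(y)\}}.
\end{equation}
Put $\Pi_x=\prod_{i\geq1}f_i^{(x_i-x_0)^+}$. The linear form $f_i$ vanishes to order at least $2$ along $E_i$, so
$\Pi_xA_{\mu(x)}\subset F(x)$. If $\mu(x),\mu(y)\geq0$, then $\mu(x)<d_0$ by (\ref{eq:mu}). In this case $\Pi_xA_{\mu(x)}$
injects into $F(x)/F(x+E_0)$. So $\alpha(x)\geq\dim A_{\mu(x)}$, and similarly for $y$. This proves `$\geq$' in
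(\ref{eq:claim}).

For the opposite inequality we may assume that $\alpha(x),\alpha(y)>0$. Take any $\xi\in F(x)\setminus F(x+E_0)$ and
$\zeta\in F(y)\setminus F(y+E_0)$. Then $\ord\xi\leq x_0$ and $\ord\zeta\leq y_0$. Since $x_0+y_0=d-n-1<d$, the product
of the initial forms is non-zero in $A/(f_V)$, so $\ord(\xi\zeta)=\ord\xi+\ord\zeta$. But
$\xi\zeta\in F(x+y)\subset\fm^{d-n-1}$. Hence $\ord\xi=x_0$ and $\ord\zeta=y_0$.

Thus $\xi/t^{x_0}$ is holomorphic, and it vanishes along $C_i$ to order at least $(x_i-x_0)^+$. As $Y$ is smooth at the
general points of $C_0\cap C_i$, the restriction $\bar\xi|_{C_0}$ vanishes to at least this order along $C_0\cap C_i$. The
hypersurface $C_0$ is projectively normal, so $\bar\xi\in\Pi_xA_{\mu(x)}+(f_0)$. In other words,
$\xi\in\Pi_xA_{\mu(x)}+F(x+E_0)$. Hence $\alpha(x)\leq\dim A_{\mu(x)}$, and similarly for $y$. This proves
(\ref{eq:claim}).

\smallskip\noindent{\bf Step 2. The summation.}
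By (\ref{eq:defect}) and (\ref{eq:claim}),
$$h^{n-1}(\cO_{\tX})-eu(\bH^*_{an}(X,o))=\sum_{l\geq0}\ \sum_{I_0}\,(-1)^{|I_0|}\dim A_{\min\{\mu(x),\mu(y)\}}.$$
We may let $l$ run over all of $\Z^V$. Indeed, by (\ref{eq:mu}) only finitely many terms are non-zero, and they
have $l_0\geq0$. If $l_i<0\leq l_0$, then $m_i<0$, so the terms with $\epsilon_i=0$ and $\epsilon_i=1$ cancel.

Fix all $(m_i,\epsilon_i)$ and let $l_0$ vary. Then $(\mu(x),\mu(y))$ runs exactly once through the pairs of integers
with sum $b-\sum_ie_i$. Furthermore,
$$\sum_{m_i\in\Z}\ \sum_{\epsilon_i\in\{0,1\}}(-1)^{\epsilon_i}z^{e_i}=\frac2{1-z}-\Big(z+\frac{2z}{1-z}\Big)=2-z,$$
$$\sum_{a,a'\geq0}\dim A_{\min\{a,a'\}}\,z^{a+a'}=\frac{1+z}{1-z}\cdot\frac1{(1-z^2)^{n+1}}
=\frac1{(1-z)^2(1-z^2)^n}.$$
The required sum is the coefficient of $z^b$ in the product of the last series with $(2-z)^\delta$.
\end{proof}

\begin{remark}\label{rem:module}
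In this subsection the module $M/N$ depends only on $n$ and $d$. By \cite{NS} the same is then true of $\hH^*(X,o)$.
It is not true of $\bH^*_{an}(X,o)$. For example, take $n=2$ and $d=10$, so that $h^1(\cO_{\tX})=120$. If $C$ consists
of ten lines, then $eu(\bH^*_{an})=120$. If $C$ consists of a cubic and seven lines, then $eu(\bH^*_{an})=-8$.

Note also that for $b=1$ and $\delta=4$ we have $eu(\bH^*_{an})=h^{n-1}(\cO_{\tX})$, although $\cP\neq\emptyset$.
So this numerical identity alone does not imply that $\rho$ is an isomorphism.
\end{remark}

\subsection{Surface singularities of arbitrary girth}
We fix $q\geq2$ and prove Theorem \ref{th:B}(b).

\begin{para}{\bf The curve.}
For $1\leq i\leq q$ let $\eta_i:E_i\to\bP^1$ be a hyperelliptic curve of genus $3$. Choose three distinct reduced
fibers of $\eta_i$. Call the first one $\{a_i,a_i'\}$, and let $T_i$ be the union of the other two. Gluing $a_i'$ to
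$a_{i+1}$ cyclically, we get a nodal curve $D$ of arithmetic genus $3q+1$. Its dualizing sheaf satisfies
$\omega_D|_{E_i}\simeq\eta_i^*\cO(3)$, and we fix such isomorphisms. Put $T=\cup_iT_i$.

Let $\eta_0:E_0\to\bP^1$ be a hyperelliptic curve of genus $3q-1$. Glue $2q$ distinct reduced fibers of $\eta_0$ to the
$2q$ fibers which make up $T$. This gives a nodal curve $E=E_0\cup D$.

Define a line bundle $\cL$ on $E$ by $\cL|_D=\omega_D$ and $\cL|_{E_0}=\eta_0^*\cO(3q-1)$. At the two points of a glued
fiber we use one and the same isomorphism between the corresponding fibers of $\cO(3)$ and $\cO(3q-1)$. Let
$\Delta\subset H^0(\cL|_T)$ be the $2q$--dimensional space of vectors which take equal values at the two points of each
glued fiber.
\end{para}

\begin{lemma}\label{lem:curve}
(a) $H^0(\cL|_{E_0})$ and $H^0(\omega_D)$ both have image $\Delta$ in $H^0(\cL|_T)$. Consequently $H^0(E,\cL)$ maps onto
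each of these two spaces.

(b) There is $s\in H^0(E,\cL)$ which vanishes on $E_0$ and does not vanish at the node $a_1$.

(c) $H^1(E,\cL^m)=0$ for $m\geq2$.
\end{lemma}

\begin{proof}
(a) By Riemann--Roch, $h^0(\cL|_{E_0})=3q$ and $h^0(\cL|_{E_i})=4$ for $i\geq1$. So all these sections are pulled back
from $\bP^1$, and both images lie in $\Delta$. Polynomials of degree $3q-1$ take arbitrary values at $2q$ points, so the
first image is $\Delta$. The holomorphic forms on $E_i$ are the pullbacks of the cubics which vanish at $\eta_i(a_i)$,
and these cubics take arbitrary values at two other points. Hence already the subspace
$\oplus_{i\geq 1}H^0(\omega_{E_i})\subset H^0(\omega_D)$ maps onto $\Delta$.

(b) Since $D$ is a cycle, $\omega_D$ has a section with non-zero residue at $a_1$. Subtract an element of
$\oplus_{i\geq 1}H^0(\omega_{E_i})$ so that it vanishes on $T$, and extend it by zero to $E_0$.

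(c) The degrees of $\omega_E$ and $\cL^2$ are $10$ and $12$ on $E_i$ for $i\geq1$. On $E_0$ they are $10q-4$ and $12q-4$.
So $\omega_E\otimes\cL^{-m}$ has negative degree on every component, and Serre duality applies.
\end{proof}

\begin{para}{\bf The singularity.}
For $0\leq i\leq q$ take a neighborhood of the zero section in the line bundle $\cL^{-1}|_{E_i}(-B_i)$, where $B_i$ is
the set of nodes of $E$ on $E_i$. Plumb these neighborhoods at each node by $(x',y')=(y,\lambda x)$, where $x,x'$ are
base coordinates, $y,y'$ are fiber coordinates and $\lambda\in\C^*$. We get a smooth surface $\tX_0\supset E$ with
$\cO(-E)|_{E_i}\simeq\cL|_{E_i}$. Since $x'y'=\lambda xy$, the constants $\lambda$ prescribe the gluing of $\cO(-E)|_E$ at
the nodes. We choose them so that $\cO(-E)|_E\simeq\cL$.

We have $E\cdot E_i<0$ for all $i$, so the intersection form is negative definite. By \cite{Grauert}, $\tX_0$ is a good
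resolution of a normal surface singularity $(X,o)$. Its set of exceptional components is $\cP=\{0,\ldots,q\}$, which
is therefore admissible. By Lemma \ref{lem:curve}(c) and the theorem on formal functions, $H^1(\cO_{\tX_0}(-2E))=0$.
So $F_{\cP}(E)\to H^0(E,\cL)$ is onto.

Let $\phi$ be the resolution obtained from $\tX_0$ by blowing up the points of $T$, and let $V=\cV(\phi)$. Its only
cycle of non-rational curves is $D$. Hence $\kappa(\phi)=q$.
\end{para}

\begin{proof}[Proof of Theorem \ref{th:B}(b)]
We verify the conditions of Lemma \ref{lem:crit} for $Q=(E,\cP)$ and $k=w_{\cP}(E)+3q$.

For $J\subset\cP$ consider the exact sequence $0\to\cL|_{E_J}\to\cO_{E+E_J}\to\cO_E\to0$. As $H^0(\cO_E)=\C$, it gives
$\fg_{\cP}(E+E_J)-\fg_{\cP}(E)=h^1(\cL|_{E_J})$. Also, $\hh_{\cP}(E+E_J)-\hh_{\cP}(E)$ is the rank of
$H^0(\cL)\to H^0(\cL|_{E_J})$. Hence
\begin{equation}\label{eq:chi}
w_{\cP}(E+E_J)-w_{\cP}(E)\leq\chi(\cL|_{E_J}).
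\end{equation}
By Lemma \ref{lem:curve}(a), equality holds for $E_J=E_0$ and for $E_J=D$. In both cases the value is $3q$.

\smallskip\noindent{\bf Condition (ii).}
Take $x=E+E_0$ and $y=E+D$. We have just seen that both have weight $k$. Let $u$ be the exceptional curve of the blow up of
$a_1$. A lift $f\in F_{\cP}(E)$ of the section $s$ belongs to $F_{\cP}(x)$, and $u(f)=2$.

The quotient $G_{\cP}(y)/G_{\cP}(E)$ has dimension $h^1(\omega_D)=1$, and it embeds into
$$H^0(\Omega^2_{\tX_0}(E+D)|_D)=H^0(\omega_D\otimes\cL^{-1})=H^0(\cO_D).$$
So any $\omega\in G_{\cP}(y)\setminus G_{\cP}(E)$ generates $\Omega^2_{\tX_0}(2D)$ at $a_1$. Thus $u(\omega)=-3$ and
$u(f\omega)=-1$.

\smallskip\noindent{\bf Condition (i).}
Let $\widetilde Q$ be the cube over $Q$ on which all the coordinates indexed by $V\setminus\cP$ are equal to $3$. Let
$l_J$ be its vertex over $E+E_J$. A form with poles bounded by $2E$ has poles of order at most $3$ along the new curves, so
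$G_V(l_J)=G_{\cP}(E+E_J)$. The space $F_V(l_J)$ consists of those elements of $F_{\cP}(E+E_J)$ whose image in $H^0(\cL)$
vanishes on $T$.

Put $K=J\setminus\{0\}$, and let $r$ be $|K|$ minus the number of nodes of $E_K$. If $E_K\neq D$, then $r$ is the number
of connected components of $E_K$, and otherwise $r=0$. In either case $r\leq\min\{|K|,q-|K|\}$, and
$\chi(\cL|_{E_K})=3|K|+r$.

If $0\in J$, the vanishing on $T$ is automatic, and (\ref{eq:chi}) gives
$$w_V(l_J)-w_{\cP}(E)\leq3q+(3|K|+r)-4|K|\leq3q.$$
If $0\notin J$, the values on $T$ lie in $\Delta$ and already vanish on $T_i$ for $i\in K$. So the vanishing on $T$
imposes at most $2(q-|K|)$ conditions, and
$$w_V(l_J)-w_{\cP}(E)\leq3|K|+r+2(q-|K|)\leq3q.$$
Hence $\widetilde Q\subset S_k(V)$, and Lemma \ref{lem:crit} gives $\bH^q_{an}(\phi)\not\simeq\bH^q_{an}(X,o)$.
\end{proof}

\end{document}
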